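# Rank one changes of connection and the Chern-Weil construction for Lie-Rinehart algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two connections whose difference has rank one are shown to have Chern-Weil forms that differ by an explicit coboundary without denominators. This gives a short proof of Huebschmann's theorem on extensions of Lie-Rinehart algebras, for arbitrary modules over a $\mathbb Q$-algebra, and over an arbitrary ring when the kernel or the quotient is projective. An example shows that the original statement, which carries no such hypothesis, is false.

## Introduction

Let $R$ be a commutative ring, $A$ a commutative $R$-algebra, and
$$0\to L'\to L\to L''\to 0 \tag{0.1}$$
an extension of $(R,A)$-Lie algebras that admits an $A$-linear section, or *connection*. By evaluating invariants on the curvature, Huebschmann [4] obtains a map
$$\operatorname{Hom}_A(\Sigma'_A[s^2L'],A)^L\longrightarrow \operatorname{Alt}_A(L'',A), \tag{0.2}$$
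where $\Sigma'_A[s^2L']$ consists of the symmetric tensors on $L'$. His main result, Theorem 3.8, makes two assertions. First, (0.2) is a morphism of differential graded algebras, the source having zero differential. Second, the induced map on cohomology depends only on the congruence class of (0.1), and not on the connection.

**The second assertion is false in this generality, so the theorem cannot be proved exactly as stated.** We give a direct product $L=L'\times L''$ over $\mathbb Z[2i]$ with two connections that yield different classes. The step that fails in [4] is the change of connection, which is asserted without argument at the end of the proof.

We prove the first assertion as it stands. We prove the second in each of the following cases:

- $A$ is a $\mathbb Q$-algebra, and the modules are arbitrary. This includes all the examples in [4].
- $R$ and $A$ are arbitrary, and one of $L'$, $L''$ is projective or, more generally, a direct summand of a direct sum of cyclic $A$-modules.

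We also show that the second assertion always holds up to torsion. No finiteness assumption is made anywhere.

The proof rests on one identity. If two connections, with curvatures $\Omega$ and $\tilde\Omega$, differ by a form $\theta$ of rank at most one, then
$$\tilde\Omega^n-\Omega^n=D\sum_{i+j=n-1}\tilde\Omega^i\,\theta\,\Omega^j. \tag{0.3}$$
This is the telescoping formula for a difference of powers. For projective modules, any two connections are joined by steps of rank one. The argument then needs no parameter, no integration, no polarization and no Weil algebra.

Characteristic classes of Lie algebra extensions were introduced by Teleman [13] and Lecomte [6]. Kubarski [5] treated regular Lie algebroids, and Herrera-Carmona and Ortiz [3] treated $L_\infty$-algebras. The customary proof of independence integrates along a segment of connections, and so divides by integers. It is carried out for Lie algebra extensions, on simplices of any dimension, by Wagner [14]. The other classical route is the Weil algebra of Cartan [1].

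Our proof of closedness, by taking powers of the curvature in the tensor algebra, is that of [4] with the coalgebra language removed. Quillen [10] calculates in a similar way with extensions of associative algebras. Our statement about torsion is the classical homotopy argument in polynomial form, cf. Loday [7, §8.1], which we read off from (0.3). We have not found the rank one argument or the counterexample in the literature.

Sections 1 and 2 fix the notation for forms and connections. Section 3 contains the theorem and its proof, and Section 4 the examples.

## 1. Forms on Lie-Rinehart algebras

Tensor products are over $A$ unless otherwise indicated. An *$(R,A)$-Lie algebra* is an $A$-module $L$ that is a Lie algebra over $R$ and acts on $A$ by $R$-linear derivations, in such a way that
$$(ax)(b)=a\,x(b),\qquad [x,ay]=a[x,y]+x(a)y .$$
An *$(A,L)$-module* is an $A$-module $M$ with an action of this Lie algebra such that $(ax)m=a(xm)$ and $x(am)=a(xm)+x(a)m$. Tensor products of such modules carry the Leibniz action.

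Write $\operatorname{Alt}_A(L,M)$ for the alternating $A$-multilinear forms with values in $M$. The product of an $M$-valued $k$-form $u$ and an $N$-valued $l$-form $v$ is the $(M\otimes N)$-valued form
$$(uv)(x_1,\dots,x_{k+l})=\sum_\sigma \operatorname{sign}(\sigma)\,u(x_{\sigma 1},\dots,x_{\sigma k})\otimes v(x_{\sigma(k+1)},\dots,x_{\sigma(k+l)}),$$
where $\sigma$ runs over the $(k,l)$-shuffles. This product is associative. If $\tau$ denotes the interchange of the two tensor factors, then
$$vu=(-1)^{kl}\,\tau\circ(uv). \tag{1.1}$$
The Chevalley-Eilenberg differential is
$$(du)(x_0,\dots,x_k)=\sum_i(-1)^i x_i\,u(\dots\widehat{x_i}\dots)+\sum_{i<j}(-1)^{i+j}u([x_i,x_j],\dots\widehat{x_i}\dots\widehat{x_j}\dots). \tag{1.2}$$
We use only its standard properties [2, 9, 11]. It preserves $\operatorname{Alt}_A(L,M)$, has square zero, commutes with morphisms of $(A,L)$-modules, and satisfies $d(uv)=(du)v+(-1)^ku\,dv$. The Koszul signs used in [4] affect none of the statements below.

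## 2. Extensions and connections

Fix an extension (0.1), with projection $p\colon L\to L''$. An element $x\in L$ acts on $A$ as $px$ does, so $L'$ acts trivially on $A$. The bracket therefore makes $L'$ an $(A,L)$-module.

Let $T^n=(L')^{\otimes n}$, and let $\Sigma^n\subseteq T^n$ be the $(A,L)$-submodule of tensors fixed by all permutations. The source of (0.2) is $I=\bigoplus_n I^n$, where $I^n$ consists of the morphisms of $(A,L)$-modules $\Sigma^n\to A$ and is placed in degree $2n$.

The product on $I$ is $\varphi\psi=(\varphi\otimes\psi)|_{\Sigma^{k+l}}$ for $\varphi\in I^k$ and $\psi\in I^l$. This definition presupposes, as does [4], that the symmetric tensors form a subcoalgebra of the tensor coalgebra:
$$\Sigma^k\otimes\Sigma^l\to T^{k+l}\ \text{ is injective, and its image contains }\Sigma^{k+l}. \tag{2.1}$$
This holds, for instance, when $L'$ is flat or $A$ is a $\mathbb Q$-algebra. We need (2.1) only to speak of products in $I$.

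A *connection* is an $A$-linear section $\omega$ of $p$. Its *curvature* is the form $\Omega\in\operatorname{Alt}^2_A(L'',L')$ given by
$$\Omega(x,y)=[\omega x,\omega y]-\omega[x,y].$$
For an $(A,L)$-module $M$, the *covariant derivative* on $\operatorname{Alt}_A(L'',M)$ is $D=\omega^*dp^*$. It is given by (1.2), with $\omega x_i$ acting in place of $x_i$. It inherits the Leibniz rule from $d$, commutes with morphisms of $(A,L)$-modules, and equals $d$ when $M=A$.

We have the Bianchi identity
$$D\Omega=0. \tag{2.2}$$
Indeed, $(D\Omega)(x,y,z)$ is the cyclic sum of
$$[\omega x,[\omega y,\omega z]]+\omega[[x,y],z]-[\omega x,\omega[y,z]]-[\omega[x,y],\omega z].$$
The first two terms each sum to zero by the Jacobi identity, and the sums of the last two cancel.

Any other connection is of the form $\tilde\omega=\omega+\theta$, with $\theta\colon L''\to L'$ an $A$-linear map. Substitution in the definitions gives
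$$\tilde\Omega(x,y)=\Omega(x,y)+(D\theta)(x,y)+[\theta x,\theta y],\qquad \tilde Du=Du+\rho\circ(\theta u), \tag{2.3}$$
where $\rho\colon L'\otimes M\to M$ is the action of $L'$.

## 3. The Chern-Weil construction

The power $\Omega^n$ is a $2n$-form with values in $T^n$. Since $\Omega$ has even degree, (1.1) shows that these values lie in $\Sigma^n$. The map (0.2) is
$$c_\omega(\varphi)=\varphi\circ\Omega^n,\qquad \varphi\in I^n; \tag{3.1}$$
compare [4, (3.15.1)].

**Theorem 3.2.** *Let $\omega$ and $\tilde\omega$ be connections for (0.1), and let $\varphi\in I^n$.*

1. *The form $c_\omega(\varphi)$ is a cocycle, and $c_\omega$ preserves products. Thus, with the algebra structure given by (2.1) and the zero differential on $I$, it is a morphism of differential graded $R$-algebras.*
2. *If $\tilde\omega-\omega$ factors through a direct sum of cyclic $A$-modules, then $c_{\tilde\omega}(\varphi)-c_\omega(\varphi)$ is a coboundary.*
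3. *In every case, $(2n)!\,\bigl(c_{\tilde\omega}(\varphi)-c_\omega(\varphi)\bigr)$ is a coboundary.*

*Consequently, suppose that $A$ is a $\mathbb Q$-algebra, or that one of $L'$, $L''$ is a direct summand of a direct sum of cyclic $A$-modules. Then the induced map*
$$I\longrightarrow H^{2*}(\operatorname{Alt}_A(L'',A))$$
*is independent of the connection and depends only on the congruence class of (0.1).*

Say that $\theta\colon L''\to L'$ has *rank at most one* if $\theta x\wedge\theta y=0$ in $\Lambda^2_AL'$ for all $x,y$. Both (2) and (3) will follow from the next lemma.

**Lemma 3.3.** *Suppose that $\theta=\tilde\omega-\omega$ has rank at most one. Then the form*
$$U=\sum_{i+j=n-1}\tilde\Omega^i\,\theta\,\Omega^j$$
*takes values in $\Sigma^n$, and $DU=\tilde\Omega^n-\Omega^n$. Hence*
$$c_{\tilde\omega}(\varphi)-c_\omega(\varphi)=d(\varphi\circ U),\qquad\varphi\in I^n .$$

*Proof.* The expressions $[\theta x,\theta y]$ and $(\theta\theta)(x,y)=\theta x\otimes\theta y-\theta y\otimes\theta x$ are linear images of $\theta x\wedge\theta y$, so they vanish. Thus $\tilde\Omega-\Omega=D\theta$ by (2.3), and $\theta u\theta=0$ for every form $u$ by (1.1).

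The Bianchi identity for $\tilde\omega$ gives $\tilde D(\tilde\Omega^i)=0$. By (2.3), therefore,
$$D(\tilde\Omega^i)\,\theta=-(\rho\otimes1)\circ(\theta\,\tilde\Omega^i\,\theta)=0 .$$
Since also $D\Omega=0$, the Leibniz rule yields
$$DU=\sum_{i+j=n-1}\tilde\Omega^i(\tilde\Omega-\Omega)\Omega^j=\tilde\Omega^n-\Omega^n .$$

For the symmetry, interchange the tensor factors in positions $k$ and $k+1$. By (1.1), this fixes every summand of $U$ in which $\theta$ occupies neither position. The two remaining summands add up to
$$\tilde\Omega^{k-1}\bigl(\theta\Omega+\Omega\theta+(D\theta)\theta\bigr)\Omega^{n-k-1}.$$
The interchange fixes $\theta\Omega+\Omega\theta$, and sends $(D\theta)\theta$ to $\theta(D\theta)$. These last two forms are equal, because their difference is $D(\theta\theta)=0$. So $U$ takes values in $\Sigma^n$.

Finally, $\varphi\circ DU=d(\varphi\circ U)$, since $\varphi$ is a morphism of $(A,L)$-modules. ∎

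*Proof of Theorem 3.2.* (1) By (2.2) and the Leibniz rule, $d(\varphi\circ\Omega^n)=\varphi\circ D(\Omega^n)=0$. The identity $\Omega^{k+l}=\Omega^k\Omega^l$ gives $c_\omega(\varphi\psi)=c_\omega(\varphi)c_\omega(\psi)$. Clearly $c_\omega$ is $R$-linear and preserves the unit.

(2) The factorization writes $\tilde\omega-\omega=\sum_i\theta_i$, where each $\theta_i$ takes values in a cyclic submodule of $L'$, and for each $x$ almost all $\theta_ix$ vanish. Each $\theta_i$ has rank at most one. If the sum is finite, add the $\theta_i$ to $\omega$ one at a time and apply the lemma at each step.

The same procedure works for an infinite sum. Order the indices totally and put $\omega_i=\omega+\sum_{j<i}\theta_j$. Let $U_i$ be the form that the lemma assigns to the pair $\omega_i$, $\omega_i+\theta_i$. Every term of $U_i$ contains $\theta_i$ as a factor, so $\sum_i\varphi\circ U_i$ is a finite sum on any given arguments. It therefore defines a form, and
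$$d\sum_i\varphi\circ U_i=\sum_i\bigl(c_{\omega_i+\theta_i}(\varphi)-c_{\omega_i}(\varphi)\bigr).$$
The value of (3.1) at $x_1,\dots,x_{2n}$ depends only on the values of the connection at the elements $x_a$ and $[x_a,x_b]$. All but finitely many $\theta_i$ vanish on these elements. At these arguments the right-hand side is thus a finite telescoping sum, equal to $c_{\tilde\omega}(\varphi)-c_\omega(\varphi)$.

(3) Put $\theta=\tilde\omega-\omega$, and extend scalars from $R$ to $R[t,\varepsilon]/(\varepsilon^2)$. This ring is free over $R$, so the extension of scalars preserves exactness and commutes with $\Sigma^n$. By (2.3), on arguments from $L''$ we have
$$c_{\omega+t\theta}(\varphi)=f(t)=\sum_{k=0}^{2n}t^kf_k,\qquad f_k\in\operatorname{Alt}^{2n}_A(L'',A).$$
As $\varepsilon^2=0$, the map $\varepsilon\theta$ has rank at most one. By the lemma,
$$f(t+\varepsilon)-f(t)=\varepsilon\sum_k k\,t^{k-1}f_k$$
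is a coboundary. Taking the coefficient of $\varepsilon t^{k-1}$ shows that $kf_k$ is a coboundary in $\operatorname{Alt}_A(L'',A)$. Since $c_{\tilde\omega}(\varphi)-c_\omega(\varphi)=f_1+\dots+f_{2n}$, assertion (3) follows.

Under the hypotheses of the final assertion, (3) or (2) shows that the class of $c_\omega(\varphi)$ is independent of $\omega$. A congruence is an isomorphism of extensions that is the identity on $L'$ and $L''$. It leaves $I$ unchanged and carries a connection to one with the same curvature. This completes the proof. ∎

**Remark 3.4.** Apart from products, nothing changes if $\varphi$ takes values in an arbitrary $(A,L'')$-module instead of $A$. Taking the $L'$-coinvariants of $\Sigma^n$ shows that the universal class of [4, Remark 3.17] is well defined under the same hypotheses.

## 4. Examples

**(1)** For the Atiyah sequence of a principal bundle over a finite dimensional manifold $N$, the module $L''=\operatorname{Vect}(N)$ is finitely generated and projective over $C^\infty(N)$. The classical theorem thus results from finitely many applications of Lemma 3.3. The examples in [4] that arise from singular spaces and foliations have ground ring $\mathbb R$, so Theorem 3.2 covers them too.

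**(2)** We now show that independence of the connection can fail. Two known phenomena lie behind the example. Symmetric tensors of non-flat modules behave badly, see Lundkvist [8], and Heisenberg algebras have additional homology at the prime $2$, see Sköldberg [12]. No result of those papers is needed.

Let
$$R=A=\mathbb Z[2i]\subset B=\mathbb Z[i],$$
so that $(R,A)$-Lie algebras are just Lie algebras over $A$. Let $L'=B$, with zero bracket. Let $L''$ be the Heisenberg algebra over $B$, with basis $x_1,y_1,x_2,y_2,x_3,y_3,z$ and brackets $[x_j,y_j]=z$, all other pairs of basis vectors commuting. Regard both as Lie algebras over $A$, and put $L=L'\times L''$.

*The invariant.* Write $\mu\colon T^n\to B$ for multiplication. Every element of $T^2$ can be written
$$w=a\,(1\otimes1)+b\,(1\otimes i)+c\,(i\otimes1)+e\,(i\otimes i),\qquad a,b,c,e\in\mathbb Z.$$
If $w$ is symmetric, its image in $(B/2B)\otimes_{\mathbb F_2}(B/2B)$ shows that $b\equiv c \pmod 2$. Hence $\mu(w)=(a-e)+(b+c)i$ lies in $A$. Since $L$ acts trivially on $L'$ and on $A$, the restriction $\varphi=\mu|_{\Sigma^2}$ belongs to $I^2$.

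**Proposition 4.1.** *Let $\theta\colon L''\to B$ be the coefficient of $z$, and consider the connections $\omega(h)=(0,h)$ and $\tilde\omega(h)=(\theta h,h)$. Then $c_\omega(\varphi)=0$, but $c_{\tilde\omega}(\varphi)$ is not a coboundary.*

*Proof.* We have $\Omega=0$ and $\tilde\Omega(h,h')=-\theta[h,h']$. For $j\ne k$, therefore,
$$c_{\tilde\omega}(\varphi)(x_j,y_j,x_k,y_k)=\varphi(1\otimes1+1\otimes1)=2 .$$
Suppose that $c_{\tilde\omega}(\varphi)=d\eta$ with $\eta\in\operatorname{Alt}^3_A(L'',A)$, and put $a_j=-\eta(z,x_j,y_j)$. Formula (1.2) gives
$$a_1+a_2=a_1+a_3=a_2+a_3=2,$$
whence $a_1=1$. Since $2i\in A$,
$$2\,\eta(iz,x_1,y_1)=\eta(2iz,x_1,y_1)=2i\,\eta(z,x_1,y_1)=-2i .$$
So $\eta(iz,x_1,y_1)=-i$, which does not lie in $A$. This is a contradiction. ∎

**Remark 4.2.** The modules in this example are finitely generated and (2.1) holds, so every object in Theorem 3.8 of [4] is well defined. We verify (2.1) for $k,l\ge1$, the other cases being trivial.

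The ideal $\mathfrak c=2B$ of $B$ is contained in $A$, and $A/\mathfrak c=\mathbb F_2$. Write $1_n=1\otimes\dots\otimes1$. Moving scalars from one factor to the next gives
$$cw=(c\mu(w))\,1_n,\qquad c\in\mathfrak c,\ w\in T^n.$$
So $\mathfrak cT^n=\mathfrak c\Sigma^n=\mathfrak c1_n$, and $\mu$ is injective on this submodule. As $\mu$ is invariant under permutations, a tensor is symmetric exactly when its class modulo $\mathfrak c$ is. Hence $\Sigma^n/\mathfrak c\Sigma^n$ is the space of symmetric tensors on the $\mathbb F_2$-vector space $B/\mathfrak c$.

The map in (2.1) now carries $\mathfrak c(\Sigma^k\otimes\Sigma^l)=\mathfrak c(1_k\otimes1_l)$ bijectively onto $\mathfrak cT^{k+l}$. Modulo $\mathfrak c$ it is the corresponding map for a vector space, for which (2.1) holds. Therefore (2.1) holds here as well.

## References

1. H. Cartan, *Notions d'algèbre différentielle; application aux groupes de Lie et aux variétés où opère un groupe de Lie*, Colloque de Topologie, Bruxelles, 1950.
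2. C. Chevalley and S. Eilenberg, *Cohomology theory of Lie groups and Lie algebras*, Trans. Amer. Math. Soc. **63** (1948), 85–124.
3. J. S. Herrera-Carmona and C. Ortiz, *The Chern-Weil-Lecomte characteristic map for $L_\infty$-algebras*, arXiv:2306.04465.
4. J. Huebschmann, *Extensions of Lie-Rinehart algebras and the Chern-Weil construction*, arXiv:dg-ga/9706002. All our statements about this paper refer to the text dated May 17, 1997.
5. J. Kubarski, *The Chern-Weil homomorphism of regular Lie algebroids*, Publ. Dép. Math. Lyon (1991), 1–69.
6. P. Lecomte, *Sur la suite exacte canonique associée à un fibré principal*, Bull. Soc. Math. France **113** (1985), 259–271.
7. J.-L. Loday, *Cyclic Homology*, Grundlehren Math. Wiss. 301, Springer.
8. C. Lundkvist, *Counterexamples regarding symmetric tensors and divided powers*, arXiv:math/0702733.
9. R. Palais, *The cohomology of Lie rings*, Proc. Symp. Pure Math. **3** (1961), 130–137.
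10. D. Quillen, *Algebra cochains and cyclic cohomology*, Publ. Math. IHÉS **68** (1988), 139–174.
11. G. Rinehart, *Differential forms on general commutative algebras*, Trans. Amer. Math. Soc. **108** (1963), 195–222.
12. E. Sköldberg, *The homology of Heisenberg Lie algebras over fields of characteristic two*, Math. Proc. R. Ir. Acad. **105A** (2005), 47–49.
13. N. Teleman, *A characteristic ring of a Lie algebra extension*, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) **52** (1972), 498–506 and 708–711.
14. S. Wagner, *Secondary characteristic classes of Lie algebra extensions*, arXiv:1707.08412.
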